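# Encoding-Independent Depth Advantage of Fermionic Simulators in Variational Ground-State Preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of small lattices suggest that fermionic quantum simulators prepare ground states with shallower circuits than qubit simulators. Such comparisons fix an ansatz and a fermion-to-qubit encoding, so a better choice of either might remove the gap. Here we prove that it cannot, for a class of two-dimensional insulators that includes the Fermi-Hubbard model in a strong staggered potential. We allow every encoding by Pauli strings, of any weight and with any number of ancillas. On an $L\times L$ lattice, a qubit circuit that reaches energy error $\varepsilon$ per site must have light cones of size $\Omega(\min(L,1/\varepsilon)^\alpha)$, for an absolute constant $\alpha>0$. Its depth on a qubit lattice is therefore at least a power of $\min(L,1/\varepsilon)$, whereas fermionic circuits need only depth $\varepsilon^{-o(1)}$. The bound also holds for a ground state that one fermionic layer prepares exactly. For that state the optimal qubit depth with all-to-all connectivity is $\Theta(\log\min(L,1/\varepsilon))$.

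## I. Introduction

Interacting electrons are a central target of quantum simulation. Most simulators are built from qubits and must reproduce fermionic statistics through an encoding [1–3]. Fermionic atoms in optical tweezers offer an alternative in which tunneling and interaction gates are native [4]. It is important to know how much this hardware can save.

Li, Mukhopadhyay and Bayat [5] studied this question for the variational quantum eigensolver (VQE). They compared a fermionic ansatz with a Jordan-Wigner qubit ansatz on small Hubbard lattices, and found a fermionic advantage that grows with size and is larger in two dimensions. Their evidence is numerical and concerns one encoding and one qubit ansatz. Qubit methods have since improved considerably. Fermionic permutations now cost only polylogarithmic depth with flexible connectivity [6, 7], and lattice fermions can be simulated with constant overhead in gate count [8]. A lasting advantage must therefore be established against all encodings and circuits at once.

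Known lower bounds do not do this. The closest is by Guaita, Eisert and Zimborás [9]. They showed that exact code states of a *local* encoding of a two-dimensional lattice need depth $\Omega(L)$. Li, Lee and Yoshida [10] proved robust entanglement bounds for local qubit models with emergent fermions. Both results use the locality of the encoded hopping operators, which the Jordan-Wigner, Bravyi-Kitaev and tree encodings lack. Other separations concern permutations under a fixed ordering [11] or correlations in a network with hidden wiring [12]. Bounds against shallow circuits combined with Clifford circuits are known for certain qubit states [13–15]. Those results do not concern states that are shallow for fermions.

In this paper we prove a lower bound that assumes no locality of the encoding and holds at nonzero energy density. The main step is to show that low energy *forces* the encoded operators to act locally on the trial state, however long their Pauli strings are. We then derive a contradiction from exchange statistics, in the spirit of Levin and Wen [16] and Refs. [9, 10].

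The paper is organized as follows. Section II defines the two simulators, and Sec. III states the results. Section IV proves the qubit lower bound. Section V treats the models and their fermionic circuits. Section VI compares resources, and Sec. VII concludes.

## II. Variational Ground-State Preparation

We consider spinless or spin-1/2 fermions on the $L\times L$ torus, with $L$ even. Let $\mathcal A$ be the algebra spanned by the Majorana monomials that are even in each spin species. Below, "monomial" means one of these. For $H\in\mathcal A$ with ground energy $E_0$, the error per site of a trial state is
$$\varepsilon=(\langle H\rangle-E_0)/L^2 .$$

### A. Qubit-based simulators

A *Pauli encoding* is a unital $*$-representation $\pi$ of $\mathcal A$ on a subspace $\mathcal C$ of $m$ qubits, in which each monomial acts as a Pauli string times a phase. Neither $m$ nor the weights are restricted, and $\pi$ may depend on $H$. This includes the Jordan-Wigner encoding in any ordering and the encodings of Refs. [1–3]. Any Clifford circuit applied at the end, of any depth, can be absorbed into $\pi$.

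We may assume that $\pi$ is defined on all $m$ qubits. Indeed, choose independent Hermitian monomials that generate $\mathcal A$, and fix a Pauli string for each. Their squares and commutation signs can be read off on $\mathcal C$, and these are the only relations of $\mathcal A$.

The trial state is $\psi=\mathcal U|0\rangle\in\mathcal C$, where $|0\rangle=|0\rangle^{\otimes m}$ and $\mathcal U$ is any unitary circuit. Let $F(i)$ be the forward light cone of qubit $i$. We say that $\mathcal U$ has *light cones of size at most $K$* if $|F(i)|\le K$ for all $i$ and each qubit lies in at most $K$ of the sets $F(i)$. For $D$ layers of two-qubit gates we can take $K=2^D$. For nearest-neighbor gates on a $d$-dimensional lattice we can take $K=(2D+1)^d$.

### B. Fermion-based simulators

We use the gates of Refs. [4, 5], on modes of the same or neighboring sites. Tunneling gates are generated by $e^{i\phi}c_j^\dagger c_k+\mathrm{h.c.}$ and $n_j-n_k$, and interaction gates by $n_jn_k$. The initial state $\Omega$ has the even sublattice full and the odd sublattice empty. It is the ground state of the staggered potential
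$$H_0=\sum_{x,\sigma}q_{x\sigma},\qquad q_{x\sigma}=\begin{cases}1-n_{x\sigma},&x\text{ even},\\ n_{x\sigma},&x\text{ odd}.\end{cases}$$

## III. Models and Main Results

Set $\gamma_{x\sigma}=c_{x\sigma}+c_{x\sigma}^\dagger$ on even sites and $\gamma_{x\sigma}=i(c_{x\sigma}^\dagger-c_{x\sigma})$ on odd sites. For neighbors $x$ (even) and $y$ (odd), we call $i\gamma_{x\sigma}\gamma_{y\sigma}$ a *bond operator*. It equals $c_{x\sigma}^\dagger c_{y\sigma}+\mathrm{h.c.}$ plus pairing terms. The bond operators and the *site parities* $1-2n_{x\sigma}$ of a connected region generate all monomials on that region.

We write $O(r^{-\infty})$ for decay faster than every power of $r$, uniformly in $L$.

**Definition.** A family $H\in\mathcal A$ is a *dressed insulator* if there are unitaries $W\in\mathcal A$ such that $W\Omega$ is the ground state and the following hold uniformly in $L$.

- **(I1)** If $A\in\mathcal A$ acts on a site or bond and $\|A\|\le1$, then $WAW^\dagger$ and $W^\dagger AW$ are within $O(r^{-\infty})$ of elements of $\mathcal A$ supported within distance $r$ of it.
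- **(I2)** $H-E_0\ge\frac12WH_0W^\dagger$.
- **(I3)** In $W\Omega$, the expectation of every bond operator and site parity has modulus at least some $\kappa>0$.

**Theorem 1.** There is an absolute constant $\alpha>0$ with the following property. For each dressed insulator there is $c_0>0$ such that, for every even $L$ and every Pauli encoding, a qubit circuit with light cones of size at most $K$ and error $\varepsilon$ per site satisfies
$$K\ge c_0\,\xi^{\alpha},\qquad \xi=\min(L,1/\varepsilon).\tag{1}$$

We apply this to two models. The first is the *ionic Hubbard model* $H=H_0+H_1$, where
$$H_1=-t\sum_{\langle xy\rangle,\sigma}(c_{x\sigma}^\dagger c_{y\sigma}+\mathrm{h.c.})+U\sum_xn_{x\uparrow}n_{x\downarrow}+V\sum_{\langle xy\rangle}n_xn_y .$$
In the spinless case we drop $\sigma$ and $U$. These are the lattice Hamiltonians of Ref. [5] with a staggered chemical potential.

The second is the spinless *one-layer model* $H=WH_0W^\dagger$, where $W$ is a single layer of the ansatz of Ref. [5]. It applies $\exp[\theta(c_y^\dagger c_x-c_x^\dagger c_y)]$ to every bond ($x$ even) in four steps, and then $e^{-i\phi n_xn_y}$ to every bond in four steps.

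**Theorem 2.** There is $\lambda_0>0$ such that:

(a) For $\theta\ne0$ and $|\theta|,|\phi|\le\lambda_0$, the one-layer model is a dressed insulator. A fermionic circuit of depth 8 prepares its ground state exactly.

(b) For $t\neq0$ and $|t|,|U|,|V|\le\lambda_0$, the ionic Hubbard model is a dressed insulator. For every $\beta>0$, fermionic circuits of depth $O(\varepsilon^{-\beta})$ reach error $\varepsilon$ per site, uniformly in $L$.

## IV. Lower Bound for Qubit Simulators

From now on $\langle\cdot\rangle$ is the expectation in $\psi$, and we often write $g$ for $\pi(g)$. Fix one spin species and put
$$M_{xy}=i\gamma_x\gamma_y=-M_{yx}.$$
Write $P_e$ for the bond operator of this species on the bond $e$. Up to a phase, $M_{xy}$ is the product of the $P_e$ along *any* path from $x$ to $y$. The *patch* of a bond or site is the set of sites within distance $K$ of it.

**Proposition.** There are absolute integers $a,b,K_0\geq2$ such that the following holds for $K\ge K_0$. Let $\Lambda$ be a square of side $\ell=K^a$, let $L\ge3\ell$, and put $\eta=K^{-b}$. Then no Pauli encoding and circuit with light cones of size at most $K$ satisfy both conditions below.

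- **(A)** $|\langle g\rangle|\ge1/K$ for every bond operator and site parity in the patch of a bond of $\Lambda$.
- **(B)** For every bond $e$ of $\Lambda$ and every Hermitian qubit operator $O$ that commutes with all monomials in the patch of $e$,
$$|\langle P_eO\rangle-\langle P_e\rangle\langle O\rangle|\le\eta\|O\psi\|.$$

### A. From low energy to the local conditions

*Proof of Theorem 1, given the Proposition.* Put $\alpha=1/(2a+2b+2)$. Suppose that $K$ exceeds a large model-dependent constant $K_1$ and that $\xi\ge K^{1/\alpha}$. We show that (A) and (B) hold for some $\Lambda$.

Let $\tilde q_{x\sigma}=Wq_{x\sigma}W^\dagger$. These are commuting projectors. By (I2) and averaging over translations, some square of side $3\ell$ has $\sum\langle\tilde q_{x\sigma}\rangle\le18\varepsilon\ell^2$. Let $\Lambda$ be its central square of side $\ell$.

Let $g$ be one of the operators in (A), and let $m_g$ be its ground-state expectation. Let $\tilde\Pi$ be the product of the $1-\tilde q_{x\sigma}$ over sites within distance $K/2$ of $g$. Then $\|(1-\tilde\Pi)\psi\|^2\le18\varepsilon\ell^2$.

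By (I1), $W^\dagger gW$ is supported on these sites up to $O(K^{-\infty})$. Since $W^\dagger\tilde\Pi W$ projects them onto $\Omega$, we get $\|\tilde\Pi(g-m_g)\tilde\Pi\|=O(K^{-\infty})$. Also by (I1), $\tilde\Pi$ is within $O(K^{-\infty})$ of a Hermitian $\Pi'\in\mathcal A$ supported in the patch of $g$.

Now let the Hermitian operator $O$ commute with the monomials in this patch. Up to errors $O(\ell\sqrt\varepsilon+K^{-\infty})\|O\psi\|$,
$$\langle O\psi|(g-m_g)\psi\rangle\simeq\langle O\psi|(g-m_g)\Pi'\psi\rangle=\langle\psi|(g-m_g)\Pi'O\psi\rangle\simeq\langle\psi|\Pi'(g-m_g)\Pi'O\psi\rangle\simeq0 .$$
Here $\ell\sqrt\varepsilon\le K^{-b-1}$. Taking $O=1$ and using (I3) gives (A). General $O$ then gives (B).

This contradicts the Proposition. Since $K$ can always be increased, we conclude that $\max(K,K_1)>\xi^\alpha$, which implies (1). ∎

The rest of this section assumes (A) and (B) and derives a contradiction. We write $X\lesssim Y$ if $X\le K^CY$ for an absolute constant $C$ that is **independent of $a$, $b$ and the threshold $\tau$ used below**.

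### B. Light cones

We work in the frame of the circuit input. Put
$$\hat g=\mathcal U^\dagger\pi(g)\mathcal U,\qquad \varphi_g=\hat g|0\rangle,\qquad \nu_i=|1\rangle\langle1|_i,\qquad p_i(g)=\|\nu_i\varphi_g\|^2 .$$
Thus $p_i(g)$ is the probability that $g$ excites qubit $i$.

For a set $S$ of qubits, let $S^+$ be the set of $j$ such that $F(j)$ meets $F(S)$. Then $|S^+|\le K^2|S|$. Conjugation by a Pauli string preserves supports, so
$$A\text{ supported on }S\ \Longrightarrow\ \hat gA\hat g^\dagger\text{ supported on }S^+ .\tag{2}$$
In particular, sets with pairwise disjoint neighborhoods $S^+$ are jointly independent in $\varphi_g$.

Let $\Pi_S$ project the qubits of $S$ onto $|0\rangle$. For $A$ supported on $S$ we will use
$$\|A\Pi_S\|=\|A|0\rangle\|,\qquad \Pi_SA\Pi_S=\langle0|A|0\rangle\,\Pi_S .\tag{3}$$

**Lemma 1.** (a) If $|\langle g\rangle|\ge1/K$, then $\sum_ip_i(g)\lesssim1$.

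(b) If $g$ is a product of monomials from a set $\mathcal S$, up to a phase, then $p_i(g)\lesssim\sum_{h\in\mathcal S}\sum_{j\in i^+}p_j(h)$.

*Proof.* (a) This is the usual observation about peaked shallow circuits (cf. Ref. [17]). Color the qubits with $K^4$ colors so that qubits of one color have disjoint neighborhoods. For each color, $\prod_j(1-p_j(g))\ge|\langle0|\varphi_g\rangle|^2\ge K^{-2}$. Hence $\sum_jp_j(g)\le2\ln K$ for that color.

(b) Let $d(g)=\min\|g\psi-\mathcal V\psi\|$, over unitaries $\mathcal V$ acting outside $F(i)$. It depends only on the restriction of the Pauli string to $F(i)$, and $d(gh)\le d(g)+d(h)$.

The projector $\mathcal U\nu_i\mathcal U^\dagger$ acts on $F(i)$ and annihilates $\mathcal V\psi$, so $p_i(g)\le d(g)^2$. Conversely, $\varphi_h$ is within $(2\sum_{j\in i^+}p_j(h))^{1/2}$ of a vector $\mathcal V'|0\rangle$, with $\mathcal V'$ a unitary acting outside $i^+$. Since $\mathcal U\mathcal V'\mathcal U^\dagger$ acts outside $F(i)$, we get $d(h)^2\le2\sum_{j\in i^+}p_j(h)$.

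Modulo phases, restrictions to $F(i)$ form a vector space over $\mathbb F_2$ of dimension at most $2K$. We may therefore replace $g$ by a product of at most $2K$ distinct members of $\mathcal S$. The Cauchy-Schwarz inequality finishes the proof. ∎

### C. Each qubit is affected by few bonds

Put $\delta=\ell\sqrt\eta$.

**Lemma 2.** For each qubit $i$ there is a set $Y_i$ of $\lesssim1$ bonds such that $\sum_{j\in i^+}p_j(g)\lesssim\delta$ whenever $g$ is a product of operators $P_e$ with $e$ in $\Lambda$ and $e\notin Y_i$.

*Proof.* It suffices to bound $p_i(g)$, since we can then take the union of the exceptional sets over $j\in i^+$. Write $F=F(i)$. Then $p_i(g)\le\|(g\psi)_F-\psi_F\|_1$, where the subscript denotes the reduced state. This trace distance is subadditive under products of Pauli strings. Split the bonds into $O(K^2)$ classes, with bonds of one class more than $K$ apart. It suffices to treat one class.

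The $P_e$ of a class commute. Let $\mu$ be the joint distribution of their outcomes in $\psi$, and let $\mu'$ be the product of its marginals. Apply (B) to one bond at a time, with $O$ a $\pm1$-valued function of the preceding bonds. This gives $\|\mu-\mu'\|_1\le2\ell^2\eta$.

Every joint eigenspace is nonzero, because a site parity flips a single $P_e$ of the class. Rescaling the components of $\psi$ in these eigenspaces, and filling in any that vanish, gives a unit vector $\psi'$ with distribution $\mu'$ and
$$\|\psi-\psi'\|^2=\sum_s\Big(\sqrt{\mu(s)}-\sqrt{\mu'(s)}\Big)^2\le2\delta^2 .$$
If a Pauli string $Q$ anticommutes with exactly the bonds in a subset $I$ of the class, then it flips their outcomes. By (A),
$$|\langle\psi'|Q|\psi'\rangle|\le\prod_{e\in I}\sqrt{1-\langle P_e\rangle^2}\le e^{-|I|/2K^2}.\tag{4}$$

Now remove from the class a set of bonds whose restrictions to $F$ form a basis for the span of the restrictions of the bonds still present. Do this $6K^3$ times. At most $12K^4$ bonds are removed, and we put them in $Y_i$.

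Let $g$ be a product of remaining bonds. Its restriction lies in the span of each removed basis. A Pauli string $Q$ on $F$ that anticommutes with $g$ must therefore anticommute with a member of each basis. By (4), its expectation in $\psi'$ is at most $e^{-3K}$ in modulus. Only such strings contribute to $(g\psi')_F-\psi'_F$, so
$$\|(g\psi')_F-\psi'_F\|_1\le2\cdot4^Ke^{-3K}\le2e^{-K}.$$
This is at most $\delta$ for large $K$. Replacing $\psi'$ by $\psi$ adds $O(\delta)$. ∎

### D. Each bond affects few qubits

Lemma 1(a) still allows a bond operator to excite very many qubits, each with tiny probability. Condition (B) rules this out.

**Lemma 3.** For each bond $e$ of $\Lambda$ and each $\tau\in(0,1)$ there is a set $X_e(\tau)$ of $\lesssim1/\tau$ qubits such that
$$\sum_{i\notin X_e(\tau)}p_i(P_e)\lesssim\sqrt\tau+\eta .$$

*Proof.* Write $P=P_e$. Let $G$ be the group of monomials in the patch of $e$, modulo phases, with Hermitian representatives. Define
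$$\rho_j=\max_{g\in G}\sum_{l\in j^{+++}}p_l(g).$$
The group has $O(K^2)$ generators that satisfy (A), so Lemma 1 gives $\sum_j\rho_j\lesssim1$. Put $S=\{j:\rho_j\le\tau\}$ and $X_e(\tau)=(S^c)^+$. Then $|X_e(\tau)|\lesssim1/\tau$ and $\sum_{j\in S}\rho_j^{3/2}\lesssim\sqrt\tau$.

*Step 1: a covariance.* Define
$$C_{j,g}=\nu_j\,\hat g\,\Pi_{j^+}\hat g,\qquad v_{j,g}=C_{j,g}|0\rangle .$$
By (2) and (3), $C_{j,g}$ is supported on $j^{++}$ and has norm $\sqrt{p_j(g)}$. Also $C_{j,g}\varphi_g=\nu_j\varphi_g$.

For $g,h\in G$, the projector $\Pi_{j^{++}}$ changes each of $\varphi_g$ and $\varphi_h$ by at most $\sqrt{\rho_j}$. Inserting it on both sides and using (3) gives
$$\langle\varphi_g|\nu_j|\varphi_h\rangle=\langle\varphi_g|C_{j,g}^\dagger C_{j,h}|\varphi_h\rangle=\langle v_{j,g}|v_{j,h}\rangle\langle\varphi_g|\varphi_h\rangle+O(\rho_j^{3/2}).\tag{5}$$

Let $\hat O=\sum_{j\in S}\mathbb E_g\,\hat g\nu_j\hat g$, with $g$ uniform in $G$. The operator $O=\mathcal U\hat O\mathcal U^\dagger$ commutes with $G$. Use (5) with $h=g$ and with $h=gP$, and the invariance of the average under $g\mapsto gP$. This gives
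$$\langle P\rangle\langle O\rangle-\langle OP\rangle=\frac{\langle P\rangle}2\sum_{j\in S}\mathbb E_g\|v_{j,g}-v_{j,gP}\|^2+O\Big(\sum_{j\in S}\rho_j^{3/2}\Big).$$

The $j$th term of $\hat O$ is supported on $j^+$ and maps $|0\rangle$ to a vector of squared norm at most $\rho_j$. It is correlated with at most $K^4$ other terms. Hence the variance of $O$ is $\lesssim\sum_j\rho_j\lesssim1$. Applying (B) to $O-\langle O\rangle$, and dividing by $|\langle P\rangle|\ge1/K$, we obtain
$$\sum_{j\in S}\mathbb E_g\|v_{j,g}-v_{j,gP}\|^2\lesssim\sqrt\tau+\eta.\tag{6}$$

*Step 2: back to $p_i(P)$.* Fix $i\notin X_e(\tau)$, so that $i^+\subset S$, and fix $g\in G$. The projector $k=\hat g\nu_i\hat g$ is supported on $i^+$ and satisfies
$$k\varphi_g=0,\qquad\|k\varphi_{gP}\|^2=p_i(P).$$
Order the qubits of $i^+$, and let $\Pi_{<j}$ project those before $j$ onto $|0\rangle$. Then $1=\Pi_{i^+}+\sum_{j\in i^+}\Pi_{<j}\nu_j$. Consequently, for $h\in G$,
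$$k\varphi_h=J_h\varphi_h,\qquad J_h=k\Pi_{i^+}+\sum_{j\in i^+}k\Pi_{<j}C_{j,h}.$$

The operator $J_h$ is supported on $i^{+++}$. Since $\|k\Pi_{i^+}\|=\sqrt{p_i(g)}$, it has norm $\lesssim\sqrt{\rho_i}$. Inserting $\Pi_{i^{+++}}$ and using (3) shows that $\|k\varphi_h\|$ differs from $\|J_h|0\rangle\|$ by $\lesssim\rho_i$. Comparing $h=gP$ with $h=g$ gives
$$\sqrt{p_i(P)}\lesssim\sum_{j\in i^+}\|v_{j,g}-v_{j,gP}\|+\rho_i .$$
Square this, average over $g$, and sum over $i\notin X_e(\tau)$. The claim follows from (6) and $\sum_{i\in S}\rho_i^2\lesssim\tau$. ∎

### E. Majorana pairs act only at their endpoints

Put $\zeta=K^{-4}$.

**Lemma 4.** For suitable absolute $a$ and $b$, each $x\in\Lambda$ has a set $A_x$ of qubits and a set $Z_x\subset\Lambda$ of sites, with $x\in Z_x$ and $|Z_x|<\ell/24$, such that:

(i) $\sum_{i\notin A_x\cup A_y}p_i(M_{xy})\le\zeta^2$ for all distinct $x,y\in\Lambda$.

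(ii) If $y\notin Z_x$, then $A_y^+\cap A_x^+=\emptyset$.

*Proof.* Let $r=\max_i|Y_i|\lesssim1$, and take $\ell>r$. For a given qubit $i$, call a row or column of $\Lambda$ *clean* if it contains no bond of $Y_i$. Clean rows and columns exist, and their union is connected. Let $B_i$ be the set of sites outside this union. Then $|B_i|\le r^2$, and every site is within $r$ steps of a clean row.

Let $\mathcal E_x$ be the set of bonds of $\Lambda$ within distance $r$ of $x$. Define
$$A_x=\Big\{i\in\bigcup_{e\in\mathcal E_x}X_e(\tau)^+:\ x\in B_i\Big\},\qquad Z_x=\{x\}\cup\bigcup_{i\in A_x^{++}}B_i .$$
Both sets have size $\lesssim1/\tau$. If $i\in A_y\cap A_x^{++}$, then $y\in B_i\subset Z_x$. This proves (ii).

For (i), fix $i$ and join $x$ to $y$ along clean lines, adding at most $r$ steps at each endpoint that lies in $B_i$. Lemmas 1(b) and 2 give
$$p_i(M_{xy})\lesssim\delta+\sum_{z\in\{x,y\}\cap B_i}\ \sum_{e\in\mathcal E_z}\ \sum_{j\in i^+}p_j(P_e).\tag{7}$$
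If $i\notin A_x\cup A_y$, every $j$ in this sum lies outside $X_e(\tau)$. By Lemma 3, the second term of (7), summed over all such $i$, is $\lesssim\sqrt\tau+\eta$.

We cannot sum the term $\delta$ over all qubits, since their number is unbounded. So we use (7) only on
$$X^*=\bigcup_{e\text{ in }\Lambda}X_e(\delta^{2/3})^+,\qquad|X^*|\lesssim\ell^2\delta^{-2/3}.$$
Outside $X^*$ we use Lemma 1(b) with all bonds of $\Lambda$. By Lemma 3, those qubits contribute $\lesssim\ell^2(\delta^{1/3}+\eta)$. For $\delta<1$ the total is
$$\sum_{i\notin A_x\cup A_y}p_i(M_{xy})\lesssim\sqrt\tau+\ell^2\delta^{1/3}.$$

Now choose the parameters in order. First take $\tau$ to be an inverse power of $K$ for which the first term contributes at most $\zeta^2/2$. Next take $a$ so large that $\ell>r$ and $\ell>24|Z_x|$ for all $x$. Finally take $b$ so large that the second term contributes at most $\zeta^2/2$. ∎

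### F. Exchange statistics

*Proof of the Proposition.* Write $\varphi_{xy}=\hat M_{xy}|0\rangle$, and let $\approx$ denote equality up to $O(\zeta)$ with an absolute constant.

Choose four *marked* sites such that, for each ordered pair $(x,y)$ of them, the row and column through $y$ avoid $Z_x$. Such sites exist: for independent uniform choices, each of the 12 conditions fails with probability less than $1/12$.

*Step 1: each endpoint carries a fixed local state.* Let $x$ and $y_0$ be marked. By Lemma 4(i), the reduced state of $\varphi_{y_0x}$ on $A_x\cup A_{y_0}$ has an eigenvalue of at least $1-\zeta^2$. By Lemma 4(ii) and (2), this reduced state is a product. Its factor on $A_x$ therefore also has such an eigenvalue. Write the eigenvector as $u_x|0\rangle$, with $u_x$ a unitary on $A_x$, and let $\Gamma_x$ be the projector onto it.

For any other $y\notin Z_x$, we have $\varphi_{yx}\propto\hat M_{y_0x}\varphi_{yy_0}$. By Lemma 4, $\Pi_{A_x^+}$ changes $\varphi_{yy_0}$ by at most $\zeta$. The operator $\hat M_{y_0x}(1-\Gamma_x)\hat M_{y_0x}$ is supported on $A_x^+$ and maps $|0\rangle$ to a vector of norm at most $\zeta$. Hence, by (3),
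$$\|(1-\Gamma_x)\varphi_{yx}\|\le2\zeta\qquad\text{for all }y\notin Z_x.\tag{8}$$
For marked $x$ and $y$, Lemma 4(i) and (8) give phases $\theta_{xy}$ with
$$\varphi_{xy}\approx\theta_{xy}\,u_xu_y|0\rangle,\qquad\theta_{yx}=-\theta_{xy}.\tag{9}$$

*Step 2: a transport amplitude is fixed up to sign.* Label the marked sites $x,x',s,s'$ in any order. Put $T=u_{s'}u_s^\dagger$ and $\Sigma=(A_s\cup A_{s'})^+$. For $y\notin Z_s\cup Z_{s'}$, define
$$f(y)=\langle\varphi_{ys'}|T|\varphi_{ys}\rangle .$$
By Lemma 4 and (8), there are unit vectors $w_y,w'_y$ on the complement of $\Sigma$ with
$$\varphi_{ys}\approx u_s|0\rangle_\Sigma\otimes w_y,\qquad\varphi_{ys'}\approx u_{s'}|0\rangle_\Sigma\otimes w_y' .$$
Thus $f(y)\approx\langle w_y'|w_y\rangle$.

Let $z$ be another such site. We have $M_{zy}M_{ys}=iM_{zs}$, and likewise for $s'$. Since $\hat M_{zy}T\hat M_{zy}$ is supported on $\Sigma$,
$$f(z)=\langle\varphi_{ys'}|\hat M_{zy}T\hat M_{zy}|\varphi_{ys}\rangle\approx\chi f(y),\qquad\chi=\langle0|u_{s'}^\dagger\hat M_{zy}T\hat M_{zy}u_s|0\rangle .$$
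The number $\chi$ is symmetric in $y$ and $z$, so also $f(y)\approx\chi f(z)$. Therefore $f(z)^2\approx\chi f(y)f(z)\approx f(y)^2$.

By (9), $f(x)\approx\omega:=\theta_{xs}\bar\theta_{xs'}$. We conclude that $f(y)\approx\pm\omega$ for every $y\notin Z_s\cup Z_{s'}$.

*Step 3: the sign is constant.* Since $|f(y)|\approx1$, we have $T\varphi_{ys}=f(y)\varphi_{ys'}+O(\sqrt\zeta)$. Let $y$ and $z$ be adjacent sites outside $Z_s\cup Z_{s'}$. The Majorana relations give
$$\langle\varphi_{ys}|\varphi_{zs}\rangle=\langle\gamma_y\gamma_z\rangle=\langle\varphi_{ys'}|\varphi_{zs'}\rangle ,$$
and by (A) this number has modulus at least $1/K$. Since $T$ is unitary,
$$\overline{f(y)}f(z)=1+O(K\sqrt\zeta)=1+O(1/K).$$
For large $K$, adjacent sites therefore have the same sign.

The row of $x$ and the column of $x'$ meet, and both avoid $Z_s\cup Z_{s'}$. Hence $f(x')\approx f(x)$, which by (9) means
$$\theta_{xs}\theta_{x's'}\approx\theta_{x's}\theta_{xs'} .$$

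*Step 4: the contradiction.* Number the marked sites and put $\Phi(1,2,3,4)=\theta_{12}\theta_{34}$. By Step 3, $\Phi$ is approximately unchanged when its first and third arguments are exchanged. By (9), it changes sign when its first two are exchanged. So
$$\Phi(1,2,3,4)\approx-\Phi(2,3,1,4)\approx\Phi(3,1,2,4)\approx-\Phi(1,2,3,4).$$
This is impossible for large $K$, because $|\Phi|=1$. ∎

## V. Application to Fermi-Hubbard Systems

This section proves Theorem 2.

### A. The one-layer model

Conditions (I1) and (I2) are immediate. Each local expectation in $W\Omega$ depends on a bounded number of gates, and so is smooth in $(\theta,\phi)$ uniformly in $L$. At $\theta=0$, site parities have expectation $\pm1$ and bond operators have expectation zero, for every $\phi$. First-order expansion gives the bond expectation $2\theta+O(\theta^2+|\theta\phi|)$. This proves (I3), and hence part (a).

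### B. The ionic Hubbard model

Let $\lambda=\max(|t|,|U|,|V|)$. We use two published results, both uniform in $L$ and in sufficiently small $\lambda$.

- *Stability of the gap* [18, 19]. For $0\le s\le1$, the Hamiltonian $H_0+sH_1$ has a unique ground state in Fock space, with gap at least $1/2$.
- *Spectral flow* [20, 21]. The ground state of $H$ is $W\Omega$, where $W$ is generated in unit time by a sum of terms of norm $O(\lambda)$ with tails $O(r^{-\infty})$. These terms conserve the particle number of each spin. Lieb-Robinson bounds then give (I1), as well as $\|W^\dagger AW-A\|=O(\lambda)$ for bounded local $A\in\mathcal A$.

To prove (I2) we follow Bravyi and Hastings [22]. Write $H=\sum_xh_x$, with local Hermitian terms $h_x=\sum_\sigma q_{x\sigma}+O(\lambda)$. Choose a real Schwartz function $\mathsf w$ with integral 1 whose Fourier transform is supported in $(-1/2,1/2)$. Set
$$\bar h_x=\int\mathsf w(u)\,e^{iHu}h_xe^{-iHu}\,du-\langle W\Omega|h_x|W\Omega\rangle .$$
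Then $\sum_x\bar h_x=H-E_0$, and the gap implies $\bar h_xW\Omega=0$.

The Hermitian operator $R_x=W^\dagger\bar h_xW-\sum_\sigma q_{x\sigma}$ annihilates $\Omega$. It has norm $O(\lambda)$, because $\|[H,h_x]\|=O(\lambda)$. Its tails are $O(r^{-\infty})$ by the Lieb-Robinson bounds.

Let $R_x^{(r)}$ be its partial expectation in $\Omega$ over the sites farther than $r$ from $x$, and put $R_x^{(-1)}=0$. The difference $R_x^{(r)}-R_x^{(r-1)}$ is Hermitian, acts on the ball of radius $r$, and annihilates $\Omega$. Its norm is at most $\epsilon_r=\min(O(\lambda),O(r^{-\infty}))$. It is therefore bounded below by $-\epsilon_r$ times the sum of the $q_{y\sigma}$ in that ball. Summing over $x$ and $r$ gives
$$W^\dagger HW-E_0\ge\Big(1-\sum_r(2r+1)^2\epsilon_r\Big)H_0 .$$
The sum tends to zero with $\lambda$, which proves (I2).

For (I3), site parities have expectation $\pm1+O(\lambda)$. For the bonds, note that $\Omega$ minimizes the part of $H$ that is diagonal in the occupation numbers. A rotation by a small angle $\theta$ on each bond of a dimer covering changes the energy of $\Omega$ by $-2t\theta+O(\theta^2)$ per dimer. Taking $\theta$ to be a small multiple of $t$ lowers the energy by at least $c_1t^2L^2$, for some $c_1>0$.

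The hopping energy of the ground state is thus at most $-c_1t^2L^2$. By uniqueness and symmetry, all bonds and spins share this energy equally. Pairing terms have zero expectation, because particle number is conserved. Hence every bond operator has expectation of modulus at least $c_1|t|/4$.

### C. Fermionic circuits for the ionic Hubbard model

Switch on $H_1$ smoothly over a time $\mathcal T$, with all derivatives vanishing at both ends. The many-body adiabatic theorem [23, 24] states that, along such a uniformly gapped path, densities of local observables end within $O(\mathcal T^{-k})$ of their ground-state values. This holds for every $k$, uniformly in $L$.

The Hamiltonian splits into a fixed number of groups, each generating one layer of the gates of Sec. II B. In particular, $H_0$ is a constant plus a sum of terms $n_{y\sigma}-n_{x\sigma}$ over a dimer covering. Apply a time-dependent Suzuki formula of order $p$ [25] with step $1/\mathcal T$. The resulting circuit has depth $O(\mathcal T^2)$.

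As a function of its duration $u$, one step is a constant-depth circuit with smooth angles. Its generator is therefore a sum of $O(L^2)$ local terms with bounded derivatives. By the order conditions and Taylor's theorem, this generator differs from the true Hamiltonian by $O(L^2u^p)$. The whole circuit thus has operator-norm error $O(L^2\mathcal T^{1-p})$.

Let $L_0=O(\mathcal T^2)$ be an even length larger than the diameter of the light cones of the circuit. For $L\le L_0$ the error is $O(\mathcal T^{5-p})$. For $L>L_0$, the energy per site of the circuit equals its value at $L_0$. The same holds for the exact evolution up to $O(\mathcal T^{-\infty})$, by the Lieb-Robinson bound.

The error per site is therefore $O(\mathcal T^{-k}+\mathcal T^{5-p})$ for all $L$. Taking $\mathcal T$ proportional to $\varepsilon^{-\beta/2}$, with $k$ and $p$ large, completes part (b). ∎

## VI. Resource Efficiency and Scalability

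Theorem 1 implies depth $\Omega(\xi^{\alpha/d})$ on a $d$-dimensional qubit lattice, and depth $\Omega(\log\xi)$ with all-to-all connectivity. For the one-layer model these bounds have the right form, as we now show.

Cut the torus into blocks of side $O(\xi)$ and delete the gates that join different blocks. If $\xi=L$, use a single block. The deletion affects a fraction $O(1/\xi)$ of the Hamiltonian terms, so the error per site is $O(\varepsilon)$. With a Jordan-Wigner ordering that lists the blocks one after another, each block acts only on its own qubits.

Each of the eight steps then consists of a fermionic permutation, a layer of two-qubit gates, and the inverse permutation. A fermionic permutation of a block costs depth $O(\xi)$ on a square qubit lattice [11]. It is also a qubit permutation times commuting controlled-$Z$ gates, so it costs depth $O(\log\xi)$ with ancillas and all-to-all connectivity [26].

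| Simulator | One-layer model | Ionic Hubbard model |
|---|---|---|
| Fermions, square lattice | at most 8 | $O(\varepsilon^{-\beta})$ for every $\beta>0$ |
| Qubits, square lattice | $\Omega(\xi^{\alpha/2})$ and $O(\xi)$ | $\Omega(\xi^{\alpha/2})$ |
| Qubits, all-to-all | $\Theta(\log\xi)$ | $\Omega(\log\xi)$ |

*Table I. Depth needed for error $\varepsilon$ per site, with $\xi=\min(L,1/\varepsilon)$ large. Qubit entries are optimized over all Pauli encodings and all circuits.*

Suppose the *total* energy must be within a constant of $E_0$, so that $\varepsilon=O(L^{-2})$. A planar qubit simulator then needs depth $\Omega(L^{\alpha/2})$. A fermionic simulator needs depth $L^{o(1)}$ for the Hubbard model and depth 8 for the one-layer model. The advantage thus grows polynomially with system size.

At fixed error *per site*, the block construction shows that no size dependence is possible for the one-layer model. The minimum in (1) is therefore necessary. Since $\|H-E_0\|=O(L^2)$, the bound also holds with $\varepsilon$ replaced by the infidelity with the ground state.

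## VII. Conclusion

We have proved that fermionic simulators prepare ground states of two-dimensional insulators with asymptotically shallower circuits than qubit simulators. No choice of Pauli encoding, ancillas, ansatz or final Clifford circuit removes this advantage. On planar hardware the separation is superpolynomial for a Hubbard model, and it is constant versus polynomial for the output of one fermionic layer.

The result has limits. The exponent $\alpha$ is small and has not been optimized; for exact states of local encodings, the linear bound of Ref. [9] remains stronger. The theorem gives no growing bound at a fixed fidelity, such as the value 0.95 used in Ref. [5]. It does not address classical optimization costs or the Hubbard model without a staggered potential. It also excludes non-Pauli encodings and circuits that adapt to intermediate measurements. The block construction suggests that the optimal planar depth is $\Theta(\xi)$, and we leave this as an open question.
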